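\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}\newcommand{\bH}{\mathbf{H}}\newcommand{\sS}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\sL}{\mathscr{L}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Heeg}{\mathrm{Heeg}}\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Ta}{Ta}\DeclareMathOperator{\Lie}{Lie}

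\numberwithin{equation}{section}
\newtheorem{mainThm}{Theorem}\renewcommand{\themainThm}{\Alph{mainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{de}[thm]{Definition}

\title[Kolyvagin's conjecture for non-ordinary deformations]{Kolyvagin's conjecture and the Heegner main conjecture for $p$-adic deformations of non-ordinary newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge5$ be a prime, which may be split, inert or ramified in an imaginary quadratic field $K$. We consider the $p$-adic modular Galois representations that are congruent to a weight two newform with good non-ordinary reduction at $p$. Their weight and their level at $p$ are unrestricted, and they need not be de Rham. Assume the generalized Heegner hypothesis, and that the residual representation is not scalar at any inert prime dividing the tame level. We show that the Heegner classes span a submodule of rank two of the anticyclotomic Iwasawa cohomology, whose index is the characteristic ideal of the fine Selmer group and has trivial $\mu$-invariant. We also prove Kolyvagin's conjecture for every anticyclotomic twist. In weight two, this removes the main conjecture, non-torsion, irreducibility, rationality and unramifiedness hypotheses from a theorem of Lei and Zhao. The lower bound for Selmer groups is deduced from a divisibility of Fouquet and Wan over an auxiliary field.
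\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\ge5$ and an imaginary quadratic field $K$ of discriminant $D_K$. We allow $p\mid D_K$. Let $N=N^+N^-$ be prime to $pD_K$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. We always assume that
\begin{equation}\tag{Heeg.}\label{Heeg}
N^-\text{ is square-free, with an even number of prime factors.}
\end{equation}
Let $\cO$ be the ring of integers of a finite extension $F/\Q_p$, with uniformizer $\varpi$ and residue field $\FF$. We enlarge $F$ when necessary. Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension, $\Gamma$ its Galois group, and $\Lambda=\cO[[\Gamma]]=\cO[[X]]$.

Lei and Zhao \cite{LZ} study a weight two newform $f$ of level $N$ that is non-ordinary at $p$, together with its signed Heegner classes $\boldsymbol\kappa_1^\sharp,\boldsymbol\kappa_1^\flat$. They assume that $p\nmid D_K$ and that the signed class is not torsion. When $p$ is inert, they also assume that $f$ is rational and residually absolutely irreducible over $K$. Their main theorem shows that the signed Selmer groups have rank one, that one inclusion in the signed main conjecture implies Kolyvagin's conjecture, and that this inclusion is false for an exceptional sign.

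The aim of this article is to prove Kolyvagin's conjecture and a main conjecture for $f$ and for all of its $p$-adic deformations. Let $T$ be a \emph{$p$-adic newform of tame level $N$} (Definition~\ref{de:newform}). This is a rank two representation of $G_\Q$ over $\cO$ that occurs in the completed cohomology of the Shimura curve of level $(N^+,N^-)$. For example, $T$ may be the self-dual twist of the representation attached to a newform of even weight on $\Gamma_0(Np^a)$, for any $a\ge0$. We impose two conditions on $\bar T=T/\varpi T$:
\begin{gather}
\bar T|_{G_{\Q_p}}\cong E[p]\otimes\FF\text{ for a supersingular elliptic curve }E/\Z_p;\tag{ss.}\label{ss}\\
\text{for each prime }\ell\mid N^-,\ G_{\Q_\ell}\text{ does not act on }\bar T\text{ by scalars.}\tag{ns.}\label{ns}
\end{gather}
Let $\Psi:G_K\to\Lambda^\times$ be the inverse of the tautological character. Let $\Sigma$ be the set of places dividing $Np\infty$, and put
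\[
\TT=T\otimes\Lambda(\Psi),\quad \bH=H^1(K_\Sigma/K,\TT),\quad
\cX=\ker\Big(H^2(K_\Sigma/K,\TT)\to\bigoplus_{w\mid Np}H^2(K_w,\TT)\Big).
\]
Thus $\cX$ is the Pontryagin dual of the fine Selmer group over $K_\infty$. Let $\cN^{(m)}$ be the set of square-free products of primes $\ell\nmid Np$ that are inert in $K$ and satisfy $\ell+1\equiv a_\ell\equiv0\bmod\varpi^m$. In \S\ref{sec:classes} we define a free $\Lambda$-module $\cM$ of rank two, made of test vectors at $p$. CM points then give $\Lambda$-linear maps
\[
\kappa_1:\cM\to\bH,\qquad \kappa_n:\cM\to H^1(K,\TT/\varpi^m)\quad(n\in\cN^{(m)}).
\]
For a character $\alpha:\Gamma\to\cO^\times$, a subscript $\alpha$ denotes specialization along $\alpha:\Lambda\to\cO$.

\begin{mainThm}\label{thmA}
Let $T$ be a $p$-adic newform of tame level $N$ satisfying \eqref{Heeg}, \eqref{ss} and \eqref{ns}.
\begin{enumerate}
\item[(A)] The module $\bH$ is free of rank two over $\Lambda$. Both $\bH/\kappa_1(\cM)$ and $\cX$ are torsion, with $\mu$-invariant zero.
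\item[(B)] Let $\alpha$ be any continuous character of $\Gamma$, and let $0\ne s\in\cM_\alpha$. For all large $m$, there is $n\in\cN^{(m)}$ such that $\kappa_n(s)\ne0$ in $H^1(K,T_\alpha/\varpi^m)$.
\item[(C)] We have $\Char_\Lambda(\bH/\kappa_1(\cM))=\Char_\Lambda(\cX)$.
\end{enumerate}
\end{mainThm}

\begin{rem}
Condition \eqref{ss} holds whenever $T$ is congruent to a form $f$ as above. Condition \eqref{ns} is empty if $N^-=1$. It can only fail at a prime $\ell\equiv1\bmod p$ where $\bar T$ is unramified. We assume nothing about the image of Galois, the Tamagawa numbers, the class number $h_K$ or the square factors of $N^+$.
\end{rem}

\begin{rem}
Part (A) and the inclusion $\subseteq$ in (C) use only published results. Part (B) and the opposite inclusion also use Theorem~\ref{thm:FW}, which is quoted from the preprint \cite{FW}. We expect Theorem~\ref{thmA} to hold without \eqref{ns}, and whenever $\bar T|_{G_{\Q_p}}$ is absolutely irreducible. We do not prove this. Condition \eqref{ns} gives multiplicity one, and \eqref{ss} allows us to work with formal groups in \S\ref{sec:local}.
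\end{rem}

Let $\gamma_0$ generate the inertia subgroup of $\Gamma$ at $p$, and put $Y=\gamma_0-1$. If $p\nmid h_K$, one may take $Y=X$.

\begin{cor}\label{cor:wt2}
Let $f\in S_2(\Gamma_0(N))$ be a newform with $\varpi\mid a_p$, and assume \eqref{Heeg}. Normalize the Heegner classes by a parametrization that is surjective onto $T$.
\begin{enumerate}
\item[(i)] The $G_K$-module $\bar T$ is absolutely irreducible, and the reductions of $\boldsymbol\kappa_1^\sharp,\boldsymbol\kappa_1^\flat$ are linearly independent over $\FF[[X]]$. So hypotheses \textup{i)} and \textup{ii)} of the main theorem of \cite{LZ} always hold.
\item[(ii)] Assume \eqref{ns}. For each character $\alpha$ of $\Gamma$ of finite order, the Kolyvagin system formed from the $\alpha$-components of the Heegner points of conductor $n\cdot\mathrm{cond}(\alpha)$ is non-zero. The case $\alpha=1$ is Kolyvagin's conjecture.
\item[(iii)] Assume \eqref{ns}. Then $\Char_\Lambda\big(\bH/(\Lambda\boldsymbol\kappa_1^\sharp+\Lambda\boldsymbol\kappa_1^\flat)\big)=Y\cdot\Char_\Lambda(\cX)$. If $p$ is inert and $a_p=0$, then $Y$ divides $\boldsymbol\kappa_1^\sharp$.
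\end{enumerate}
\end{cor}

The factor $Y$ is the exceptional zero. Statement (iii) is the counterpart of the signed main conjecture in which no local condition is imposed at $p$. Signed Selmer groups play no role in this article.

\subsection{Strategy}
The determinants of the maps $\kappa_n$ form a Kolyvagin system of rank two. It bounds $\cX$ without any $p$-adic Hodge theory. The quotient of the two sides of (C) is then an element $\delta\in\Lambda$, and $\delta$ is a unit for $T$ if it is a unit for a weight two form $f_0$ of minimal level (\S\ref{sec:bound}).

We need two facts about the signed classes of $f_0$, which are proved in \S\ref{sec:local}. The first is their independence modulo $\varpi$, which follows from a monodromy argument. The second is that their Kolyvagin derivatives stay independent at the trivial character when the usual derived class is suitably non-trivial at $p$. This follows from the Kronecker congruence.

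It remains to prove Kolyvagin's conjecture modulo $\varpi$ for $f_0$ (\S\ref{sec:kol}). Choose a second field $K'$ in which $p$ splits. For a level-raised form $g$, we have
\begin{equation}\label{eq:four}
L(g/K,1)\,L(g\otimes\chi_{K'}/K,1)=L(g/K',1)\,L(g\otimes\chi_K/K',1),
\end{equation}
where $\chi_K,\chi_{K'}$ are the quadratic characters of the two fields. The four values are squares of toric periods of a single quaternionic form. Eisenstein congruences show that the periods on the right are units, and so those on the left are units as well.

\subsection{Related work}
Kolyvagin's conjecture was first proved by Zhang \cite{Zha}, under ordinarity and ramification hypotheses. Sweeting \cite{Swe} allows non-ordinary primes $p\nmid D_K$, for non-CM forms with a suitable prime $\ell\,\|\,N$; she does not need \eqref{ns}. Further cases are in \cite{BCGS,CS,Kim}. Signed main conjectures in weight two are proved in \cite{CW,BLV,BBL2} for $p\nmid D_K$, under semistability or ramification hypotheses. Primes ramified in the CM field of an elliptic curve are treated in \cite{BKNO}, and \cite{UK} extends Howard's method to more general local conditions at $p$. We know of no earlier proof of (C) at a non-split prime beyond weight two and good reduction.

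Several ideas below are borrowed. Kataoka and Sano \cite{KS} view the Heegner main conjecture as a statement of rank two, and our determinant argument follows \cite{MR,BSS}. The transfer along congruences follows \cite{EPW}. Toric vectors modulo $p$ were studied by Morra \cite{Mor}. The use of local points goes back to \cite{Kob,BKO}, and Lemma~\ref{lem:indep} extends to supersingular points a principle of Hida \cite{Hid}. The descent in \S\ref{sec:kol} is that of Zhang and Sweeting, built on \cite{BD}. A related base change to a biquadratic field appears in \cite{BCS}.

\section{Anticyclotomic Heegner classes}\label{sec:classes}

\subsection{$p$-adic newforms}
Let $D$ be square-free and prime to $M$, and write $\nu(D)$ for its number of prime factors. If $\nu(D)$ is even, let $J_{M,D}$ be the Jacobian of the Shimura curve of discriminant $D$ and Eichler level $M$. If $\nu(D)$ is odd, let $\cS_{M,D}$ be the corresponding Shimura set. Put $G=\mathrm{PGL}_2(\Q_p)$ and $G_0=\mathrm{PGL}_2(\Z_p)$. For an open subgroup $U\subset G_0$, let $\Sh(U)$ be the Shimura curve of level $(N^+,N^-)$ away from $p$ and of level $U$ at $p$. Let $J(U)$ be its Jacobian. We write $\Ta$ for the $p$-adic Tate module tensored with $\cO$, and $\tau$ for complex conjugation.

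\begin{de}\label{de:newform}
Let $T$ be a rank two representation of $G_\Q$ over $\cO$, with cyclotomic determinant and prime-to-$p$ conductor $N$. For $\ell\ne p$, write
\[
P_\ell(T,Z)=\det\big(1-Z\,\Fr_\ell\mid(T\otimes F)_{I_\ell}\big)=1-a_\ell Z+\cdots.
\]
Let $\cP(T/\varpi^m)$ be the direct limit over $U$ of the groups of $\cO[G_\Q]$-linear maps $\Ta J(U)\to T/\varpi^m$ on which $T_\ell$ (or $U_\ell$) acts by $a_\ell$ for all $\ell\ne p$. We call $T$ a \emph{$p$-adic newform of tame level $N$} if the $G$-module $\cP(T)=\varprojlim\cP(T/\varpi^m)$ is non-zero.
\end{de}

Classical newforms satisfy this condition, by the Jacquet--Langlands correspondence and the description of locally algebraic vectors in \cite{Eme}. We assume \eqref{ss} from now on.

\begin{lem}\label{lem:image}
Let $K'$ be either $K$ or an imaginary quadratic field ramified at a prime not dividing $NpD_K$. Then $\bar T$ is absolutely irreducible over $KK'$ and over $\Q(\mu_p)$. Some element of $G_{K_\infty K'}$ acts on $T$ by a scalar $\lambda\not\equiv1\bmod\varpi$.
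\end{lem}
\begin{proof}
Inertia at $p$ acts by $\vartheta\oplus\vartheta^p$, where $\vartheta$ is a fundamental character of level two. The ratio of these characters has order $p+1\ge6$. So $\bar T$ stays absolutely irreducible over each ramified quadratic extension of $\Q_p$. This settles the case of $\Q(\mu_p)$, and that of $K$ when $p\mid D_K$. A quadratic extension that is ramified where $\bar T$ is not does not change the image, which settles the other cases.

Inertia realizes every scalar in $\FF_p^\times$. So the square of some element acts on $\bar T$ by a scalar other than $1$, and it lies in $G_{KK'}$. A limit of its $p^j$-th powers has the required property (compare \cite[Lemma~4.1]{LZ}).
\end{proof}

Let $\cI=\FF[G/G_0]$ be the space spanned by the vertices of the tree. Then $\pi=\cI/T_p\cI$ is an irreducible supersingular representation of $G$ \cite{Bre}.

\begin{lem}\label{lem:Pi}
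After enlarging $\cO$, there is a closed, saturated, $G$-stable submodule $\Pi\subset\cP(T)$ with $\Pi/\varpi\cong\pi$.
\end{lem}
\begin{proof}
The representation $\cP(\bar T)$ is admissible and contains $\cP(T)/\varpi$. By \eqref{ss} and \cite[Theorems~2.5 and~2.6]{Edi}, its $G_0$-socle contains only the trivial and Steinberg weights, and the Hecke operator at $p$ is nilpotent on them. By \cite{Bre}, each of its irreducible subrepresentations is therefore $\pi$.

After extending scalars, the admissible Banach representation $\cP(T)\otimes F$ has a closed absolutely irreducible subrepresentation. Let $\Pi$ be its intersection with $\cP(T)$. By \cite[Theorem~1.1]{Pas}, the reduction of $\Pi$ is either irreducible supersingular or has no supersingular constituent. As it contains $\pi$, it equals $\pi$.
\end{proof}

We fix such a $\Pi$. Theorem~\ref{thmA} holds for every choice.

\subsection{Test vectors and Kolyvagin classes}
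Embed $\sS=K_p^\times/\Q_p^\times$ in $G$ optimally with respect to $G_0$, and put $\sS_0=\cO_{K_p}^\times/\Z_p^\times$. Let $\sS$ act on a finite $\Lambda$-module $M$ through $\Psi$ and the reciprocity map. Set
\[
\cM(M)=\big((\Pi\otimes_\cO M)^{\sS_0}\big)_{\sS/\sS_0}.
\]

\begin{lem}
There is a free $\Lambda$-module $\cM$ of rank two with $\cM(M)=\cM\otimes_\Lambda M$.
\end{lem}
\begin{proof}
The vertices at distance $i$ from the set of vertices fixed by $\sS_0$ form one $\sS$-orbit. Let $\sS_i\subset\sS_0$ be their stabilizer. For $i\ge1$ we have $\sS_i\cong\Z_p$ and $\sS_{i+1}=\sS_i^p$. By Shapiro's lemma, $H^0(\sS_0,\cI)$ and $H^1(\sS_0,\cI)$ are free over $\FF[\sS/\sS_0]$, with bases $(b_i)_{i\ge0}$ and $(e_i)_{i\ge0}$ indexed by these orbits.

The element $T_pb_i$ is $b_{i+1}$ plus terms of lower index. The element $T_pe_{i+1}$ is a unit multiple of $e_i$. Indeed, on $\Hom(\sS_{i+1},\FF)$, restriction to $\sS_{i+2}$ is zero and corestriction to $\sS_i$ is bijective. The sequence $0\to\cI\to\cI\to\pi\to0$ now shows that $H^1(\sS_0,\pi)=0$, and that $\pi^{\sS_0}$ is free of rank two over $\FF[\sS/\sS_0]$. By d\'evissage, $M\mapsto\cM(M)$ is exact. Since $\dim\cM(\FF)=2$, the lemma follows.
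\end{proof}

Let $P_n\in\varprojlim_U\Sh(U)(K[np^\infty])$ be the usual compatible CM points of tame conductor $n$. Fix a prime $\ell_0\equiv1\bmod p$ with $a_{\ell_0}\not\equiv2\bmod\varpi$. We make divisors have degree zero by applying $(T_{\ell_0}-\ell_0-1)/(a_{\ell_0}-\ell_0-1)$. For $v\in\Pi/\varpi^m$, the Kummer map gives
\[
v(P_n)\in H^1(K[np^\infty],T/\varpi^m).
\]
By Shimura reciprocity, $v\mapsto v(P_n)$ is $\sS$-equivariant. Since $\bar T$ has no invariants over $K[np^\infty]$, we obtain a map $(\Pi\otimes M)^{\sS_0}\to H^1(K[n],T\otimes M)$.

Suppose that $\varpi^mM=0$ and $n\in\cN^{(m)}$. Apply Kolyvagin's derivative operator and sum over representatives of $\Gal(K[1]/K)$. The result is Galois invariant. It therefore descends to $K$, and the map factors through $\cM(M)$. The limit over $M$ defines $\kappa_n$.

As in \cite[\S1.7]{How}, the class $\kappa_n(s)$ is unramified outside $Npn$ and transverse at the primes dividing $n$. Moreover,
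\begin{equation}\label{eq:fs}
\kappa_{n\ell}(s)(\sigma_\ell)=\pm(\Fr_\ell\otimes1)\,\kappa_n(s)(\Fr_\ell^2),
\end{equation}
where $\sigma_\ell$ is the chosen generator of tame inertia and the sign is universal. We recall why \eqref{eq:fs} holds for an arbitrary $v$. Let $y,y'$ be cocycles in $\Ta J(U)$ attached to $P_n,P_{n\ell}$, and put $\phi=\Fr_\ell$. The norm relation says that $\mathrm{cor}\,y'-T_\ell y$ is the coboundary of some $a$. The derived class takes the value $\pm v(a)$ at $\sigma_\ell$. The congruence relation gives $y'(\phi^2)=\phi y(\phi^2)+(\phi^2-1)b$ for some $b$. Since $T_\ell=\phi+\ell\phi^{-1}$, we find $a=\ell\phi^{-1}y(\phi^2)+(\ell+1)b$, as required.

\subsection{Signed Heegner classes}\label{sec:signed}
Let $T$ come from a form $f$ as in Corollary~\ref{cor:wt2}, and fix a surjection $v_f:\Ta J_{N^+,N^-}\to T$. Here we take for $\Pi$ the completion of $\cO[G/G_0]/(T_p-a_p)$, embedded by $v_f$. It is saturated because $\pi$ is irreducible.

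Put $\omega_j=\gamma_0^{p^j}-1$ and $\Phi_j=\omega_j/\omega_{j-1}$, and let $K_j$ be the fixed field of $\gamma_0^{p^j}$. Write $j'=j$ if $p\mid D_K$, and $j'=j+1$ otherwise. Choose a ray in the tree that leaves the fixed set of $\sS_0$ at $G_0$. Let $v_0=v_f,v_1,\dots$ be its image in $\Pi$. Then $v_i(P_n)$ is the class of the Heegner point $P[np^i]$.

Let $s_j\in\cM/\omega_j$ be the sum of the translates of $v_{j'}\otimes1$ under $\sS_0/\sS_{j'}$. Let $s^\Heeg\in\cM/Y$ be the class of $v_0\otimes1$. At the trivial character, $\kappa_n(s^\Heeg)$ is Kolyvagin's class $\kappa_n^\Heeg$. The Hecke relation gives $s_{j+1}\equiv a_ps_j-\Phi_js_{j-1}\bmod\omega_j$ for $j\ge1$. By Sprung's factorization \cite{Spr}, \cite[\S3]{BBL1}, there are unique $s^\sharp,s^\flat\in\cM$ such that
\[
s_j\equiv h_j\cdot(s^\sharp,s^\flat)\bmod\omega_j,\quad\text{where}\quad
h_0=(1,0),\quad h_1=(a_p,1),\quad h_{j+1}=a_ph_j-\Phi_jh_{j-1}.
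\]
Up to units, the classes $\boldsymbol\kappa_n^\bullet=\kappa_n(s^\bullet)$ are those of \cite[\S2.1]{LZ}. Modulo $\varpi$ we have
\begin{equation}\label{eq:parity}
s_j=\pm Y^{q_j}s^\sharp\quad(j\text{ even}),\qquad s_j=\pm Y^{q_j}s^\flat\quad(j\text{ odd}),
\end{equation}
where $q_0=q_1=0$ and $q_{j+1}=q_{j-1}+p^j-p^{j-1}$.

Modulo $Y$, the element $s^\sharp\equiv s_0$ is a multiple of $s^\Heeg$. The element $s^\flat\equiv s_1-a_ps_0$ equals $-(p-1)s^\Heeg$, $-(p+1)s^\Heeg$ or $-s^\Heeg$, according as $p$ is split, inert or ramified. Hence there are $e\in\Lambda$ and $s^\natural\in\cM$ with
\begin{equation}\label{eq:natural}
s^\sharp+es^\flat=Ys^\natural.
\end{equation}
If $p$ is inert and $a_p=0$, then $s_0=0$ and we take $e=0$.

\section{Independence of signed classes modulo $\varpi$}\label{sec:local}

In this section $f$ is as in \S\ref{sec:signed}, and \eqref{ns} is not needed. The main result is the following.

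\begin{thm}\label{thm:mu}
The reductions of $\boldsymbol\kappa_1^\sharp$ and $\boldsymbol\kappa_1^\flat$ modulo $\varpi$ are linearly independent over $\FF[[X]]$, even after localization at $p$.
\end{thm}

\subsection{The groundwork}
Let $\cG$ be the formal $\cO$-module over $\Z_p$ with Tate module $T$. By Tate's theorem, $v_f$ comes from a map of $p$-divisible groups. Since $\varpi\mid a_p$, the relevant Hecke component of $J_{N^+,N^-}[p^\infty]$ is connected. So a $p$-adic point $P$ of $\Sh(G_0)$ gives a point $\xi(P)$ of $\cG$, with Kummer class $v_f(P)$. Let $\eta_f$ be the pullback under $\xi$ of the invariant differential of $\cG$, which takes values in $\Lie\cG\cong\cO$. It is non-zero modulo $\varpi$ by \cite{Ray}, because $v_f$ is surjective.

We have $H^0(K_p,\bar T)=H^2(K_p,\bar T)=0$. So $H^1(K_p,\TT)$ is free over $\Lambda$ and commutes with base change. Put $E_j=\cG(\cO_{K_j}\otimes\Z_p)$. We regard $\bar E_j=E_j/\varpi$ as a submodule of $H^1(K_p,\TT)/(\varpi,\omega_j)$. The inclusion $\bar E_{j-1}\subset\bar E_j$ is then multiplication by $\Phi_j$.

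\begin{lem}\label{lem:free}
For $j\ge1$, the module $\bar E_j/\bar E_{j-1}$ is free of rank two over $\Lambda/(\varpi,\Phi_j)$.
\end{lem}
\begin{proof}
The module $\bar E_j$ is the flat cohomology of $\cG[\varpi]$, and $\cG[\varpi]\cong E[p]\otimes\FF$ over $\Z_p$ by \cite{Ray}. So we may assume that $\cO=\Z_p$ and $\cG=\hat E$. The quotient $E_j/E_{j-1}$ is killed by $\Phi_j$. It has no $p$-torsion, because $E_j$ has none. It is therefore free over the discrete valuation ring $\Z_p[[\Gamma]]/\Phi_j$. The logarithm shows that its rank is two.
\end{proof}

\subsection{Independence at the trivial character}

\begin{prop}\label{prop:trivial}
Let $n\in\cN^{(1)}$. Suppose that $\loc_p\kappa_n^\Heeg\in H^1(K_p,\bar T)$ has a non-zero component in the $(-1)$-eigenspace of $\tau$. Then the images of $\kappa_n(s^\flat)$ and $\kappa_n(s^\natural)$ in $H^1(K_p,\bar T)$ are linearly independent.
\end{prop}
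\begin{proof}
Let $x_j$ and $x^\bullet$ be the localizations at $p$ of $\kappa_n(s_j)$ and $\kappa_n(s^\bullet)$ modulo $\varpi$. Over the unramified extension given by $K[n]$, each local component of $x_j$ is the class of a sum $\sum c_\sigma\xi(\sigma P[np^{j'}])$. The elements $\sigma$ and the integers $c_\sigma$ do not depend on $j$. Formal groups are cohomologically trivial in unramified extensions, so $x_j\in\bar E_j$.

Let $\fm_j$ be the radical of $\cO_{K_j}\otimes\Z_p$. Consider the leading term map
\[
\mathrm{lt}_j:\bar E_j\longrightarrow L_j:=(\Lie\cG/\varpi)\otimes_{\FF_p}\fm_j/\fm_j^2.
\]
It is $\Lambda$-linear and surjective, and it kills $\bar E_{j-1}$. By the normal basis theorem, $L_j$ is free over $\Lambda/(\varpi,Y)$. Its rank is one if $p\mid D_K$, and two otherwise. Raising to the $p$-th power gives isomorphisms $L_{j+1}\cong L_j$.

The Hasse invariant of $P[np^{i+1}]$ has valuation at most $1/(p+1)$ \cite{Gro}. The isogeny to $P[np^i]$ is the quotient by the canonical subgroup, since inertia permutes the other $p$ subgroups transitively. By \cite[Theorem~3.1]{Katz}, this isogeny is congruent to Frobenius modulo $p^{2/3}$. The map $\xi$ is defined over $\Z_p$. Hence $\mathrm{lt}_{j+1}(x_{j+1})$ corresponds to $\mathrm{lt}_j(x_j)$ whenever $K_j/\Q$ is ramified at $p$.

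We claim that $\mathrm{lt}_2(x_2)\notin XL_2$. Put $y=\loc_p\kappa_n^\Heeg$. If $p\mid D_K$, the hypothesis says that $y$ has non-zero leading term. As $y$ is the trace of $x_0$, we get $\mathrm{lt}_0(x_0)\notin XL_0$. If $p\nmid D_K$, the trace of $x_1$ to $K$ is a unit multiple of $y$, so $x_1\notin X\bar E_1+\bar E_0$. By Lemma~\ref{lem:free} and a dimension count, $\mathrm{lt}_1$ identifies $\bar E_1/(X\bar E_1+\bar E_0)$ with $L_1/X$. Thus $\mathrm{lt}_1(x_1)\notin XL_1$. The claim follows in both cases.

So $x_2$ is part of a basis of $\bar E_2/\bar E_1$, and $(\Phi_2/X)x_2\notin\bar E_1$. By \eqref{eq:parity} and \eqref{eq:natural}, we have $x_2=-\omega_1x^\natural+e\Phi_1x^\flat$, while $\bar E_1$ contains $\Phi_2\Lambda x^\flat$. It follows that $(\omega_2/X)x^\natural\notin\Phi_2\Lambda x^\flat$ modulo $\omega_2$. Hence $x^\natural$ is not a multiple of $x^\flat$ modulo $X$. Finally, $x^\flat\bmod X$ is a unit multiple of $y\ne0$.
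\end{proof}

\subsection{Translates of differentials and the end of the proof}
Let $k=\bar\FF_p$. Consider the tower of Shimura curves over $k$ of all levels prime to $p$. Let $\bar x$ be the reduction of the basic CM point, with abelian variety $\bar A$. By the Serre--Tate theorem, the completion $\mathfrak D=\operatorname{Spf}k[[u]]$ at $\bar x$ is the deformation space of a $p$-divisible group of height two. So $\cO_{K_p}^\times$ acts on $\mathfrak D$. A $p$-unit of $K$ acts as the prime-to-$p$ Hecke translation that it defines, which fixes $\bar x$.

\begin{lem}\label{lem:indep}
Let $\eta_1,\dots,\eta_r$ be non-zero differentials on the component of the tower through $\bar x$.
\begin{enumerate}
\item[(a)] No $\eta_i$ is invariant under $\mathrm{SL}_2(\Q_\ell)$ for a prime $\ell\nmid pN^-$.
\item[(b)] If $t_1,\dots,t_r\in\cO_{K_p}^\times$ are distinct modulo $K^\times\Q_p^\times$, then $\sum t_i^*\eta_i\ne0$ on $\mathfrak D$.
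\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathrm{Ha}$ be the Hasse invariant. By the Kodaira--Spencer isomorphism, $z_i=\eta_i^{(p-1)/2}/\mathrm{Ha}$ is a rational function. It is not constant, since $\mathrm{Ha}$ has simple zeros and $p\ge5$. The function field at any finite level is finite over the field generated by a non-constant function. So such a function has compact stabilizer in $\mathrm{SL}_2(\Q_\ell)$, and hence an infinite orbit. This proves (a).

The $t_i$ preserve $\mathrm{Ha}$ up to scalars. So for (b) it suffices to show that the functions $t_i^*z_i$ are algebraically independent. Fix a fine level at which all the $z_i$ are defined, and a prime $\ell\nmid p$ outside the level that splits in $K$. Let $L\subset k((u))$ be the function field obtained by adding all levels at $\ell$. Let $\mathcal L$ be the compositum of the fields $t_i^*L$. Let $A_i$ be the pullback under $t_i$ of the universal abelian scheme.

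We first show that the $A_i$ are pairwise non-isogenous, compatibly with their quaternionic structure. Over a finite extension of $k[[u]]$, the universal $p$-divisible group is generically ordinary and does not split up to isogeny. Its endomorphism algebra is thus $\Q_p$. An isogeny $A_i\to A_j$ therefore specializes to an endomorphism of $\bar A$ lying in $(t_i/t_j)^{\pm1}\Q_p^\times$. This endomorphism commutes with $K$, so it lies in $K$. Hence $i=j$.

Each $A_i$ has open geometric monodromy in $\mathrm{SL}_2(\Z_\ell)$. By the isogeny theorem \cite{Zar} and Goursat's lemma, their joint monodromy is open in $\mathrm{SL}_2(\Z_\ell)^r$. Consider the tuples in $\mathrm{SL}_2(\Q_\ell)^r$ that are induced by automorphisms of $\mathcal L$. They form an open subgroup. It contains $(a,\dots,a)$ for some $a\in K^\times$ that is hyperbolic at $\ell$, because $K^\times$ commutes with the $t_i$. Conjugating unipotent elements by powers of this tuple, we see that the subgroup is all of $\mathrm{SL}_2(\Q_\ell)^r$. The $i$-th factor fixes $t_j^*L$ for $j\ne i$, and the orbit of $t_i^*z_i$ under it is infinite. This proves the independence.
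\end{proof}

Let $\psi$ be a Dirichlet character with $\psi^2=1$. Suppose that the prime-to-$p$ part $c$ of its conductor is prime to $N$ and divisible only by split primes. We also write $\psi$ for its restriction to $G_K$. Let $\Delta$ be the torsion subgroup of $\Gal(K[cp^\infty]/K)$. Represent $\sigma\in\Delta$ by an id\`ele whose component $\sigma_p$ is a unit. Define $j_\sigma:\mathfrak D\to\Sh(G_0)_k$ as the action of $\sigma_p$, followed by Hecke translation by $\sigma^{(p)}g_c$. Here $g_c$ defines the CM point of conductor $c$.

\begin{prop}\label{prop:Omega}
The differential $\Omega_\psi=\sum_{\sigma\in\Delta}\psi(\sigma)j_\sigma^*\eta_f$ is non-zero modulo $\varpi$.
\end{prop}
\begin{proof}
Let $\Delta_1\subset\Delta$ consist of the classes of id\`eles that are trivial at $p$. It is a product of local groups $\Delta_\ell$, for $\ell\mid cD_K$ with $\ell\ne p$. The group $\Delta_\ell$ is the image of the maximal compact subgroup of $K_\ell^\times/\Q_\ell^\times$. Distinct cosets of $\Delta_1$ have $p$-components that are distinct modulo $K^\times\Q_p^\times$. By Lemma~\ref{lem:indep}(b), it suffices to show that the sum over $\Delta_1$ is non-zero. It is then non-zero on every connected component, since $\Delta_1$ permutes the components transitively at the relevant level.

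This sum is a product of local operators. We show that the operator at $\ell$ cannot kill a non-zero differential $\eta$ that is fixed by $\mathrm{GL}_2(\Z_\ell)$. If $\ell\mid D_K$, the operator is $1\pm\sigma$, where $\sigma$ swaps two adjacent vertices. If it kills $\eta$, then $\eta$ is fixed by two maximal compact subgroups.

If $\ell^a\,\|\,c$, the operator is $\sum_b\psi_\ell(b)\left(\begin{smallmatrix}1&b/\ell^a\\0&1\end{smallmatrix}\right)$. On the eigenspace of a primitive character of $\ell^{-a}\Z/\Z$, it acts by a Gauss sum, which is non-zero in $k$. If it kills $\eta$, then $\eta$ is fixed by $\left(\begin{smallmatrix}1&1/\ell\\0&1\end{smallmatrix}\right)$. In both cases $\eta$ would be fixed by $\mathrm{SL}_2(\Q_\ell)$, contrary to Lemma~\ref{lem:indep}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Define $x_j$ and $x^\bullet$ as above, with $n=1$. At a fixed place, $x_j$ is a unit multiple of the class of $\sum_{\sigma\in\Delta}\xi(\sigma P[p^{j'}])$. The point $P[p^{j'}]$ reduces to a Frobenius twist of $\bar x$. Its coordinate $u_j$ in the corresponding disc is a uniformizer of $W(k)[u_j]$, and this ring is tamely ramified over the completion of $K_j$. This follows from Serre--Tate theory if $p$ splits, and from \cite{Gro} otherwise.

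Choose a multiple $C$ of $p$ such that $\Omega_1\not\equiv0\bmod(\varpi,u^C)$. For $j$ large we have $W(k)[u_j]/u_j^C=k[u]/u^C$. Pulling back the invariant differential defines a homomorphism
\[
d_j:\bar E_j\longrightarrow(\Lie\cG/\varpi)\otimes(k[u]/u^C)\,du.
\]
It kills $Y^C\bar E_j$, because $Y$ increases valuations. It kills $\bar E_{j-1}$ for $j$ large, because the exponent of the different of $K_j/K_{j-1}$ tends to infinity. By Shimura reciprocity, $d_j(x_j)$ is a unit multiple of a Frobenius twist of $\Omega_1$. Thus $x_j\notin Y^C\bar E_j+\bar E_{j-1}$. Lemma~\ref{lem:free} now gives
\begin{equation}\label{eq:order}
Y^{-C}\Phi_j\,x_j\notin\bar E_{j-1}\qquad(j\gg0).
\end{equation}
Suppose that $x^\circ\in\FF[[X]]x^\bullet$, where $\{\circ,\bullet\}=\{\sharp,\flat\}$. Take $j$ of the parity for which $x_j=\pm Y^{q_j}x^\circ$. The module $\bar E_{j-1}$ contains $\Phi_jY^{q_{j-1}}x^\bullet$. Since $q_j-q_{j-1}\to\infty$, this contradicts \eqref{eq:order}.
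\end{proof}

\section{Bounding fine Selmer groups}\label{sec:bound}

We return to a general $T$ satisfying \eqref{ss} and \eqref{ns}. We prove part (A) and one inclusion in part (C), and we reduce the other inclusion to weight two. The first lemma is essentially due to Ribet and Helm \cite{Hel}.

\begin{lem}\label{lem:multone}
Suppose that $p\nmid MD$ and that $\bar T$ is not scalar at any prime dividing $D$. Let $\fm$ be a maximal ideal of the full Hecke algebra with residual representation $\bar T$. Then $\dim\Ta J_{M,D}/\fm\le2$ if $\nu(D)$ is even, and $\dim\cO[\cS_{M,D}]/\fm\le1$ if $\nu(D)$ is odd.
\end{lem}
\begin{proof}
We use induction on $\nu(D)$, for all $M$ at once. The case $D=1$ is \cite[Theorem~5.2]{Rib}. Let $\nu(D)$ be even. The degree zero part of $\Z[\cS_{M,Dq}]$ is the character group of $J_{Mq,D}$ at $q$. Modulo $\fm$, it is a quotient of $\bar T$ on which $G_{\Q_q}$ acts by scalars. So its dimension is at most one.

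Let $\nu(D)$ be odd. The character group $\cY$ of $J_{M,Dq}$ at $q$ is saturated in $\cO[\cS_{Mq,D}]$, which is a self-dual Hecke module. So $\dim\cY^\vee/\fm\le1$. There is an exact sequence $\cY^\vee(1)/\fm\to\Ta J_{M,Dq}/\fm\to\cY/\fm\to0$. Its middle term is $\bar T^d$ for some $d$, by the theorem of Boston--Lenstra--Ribet. Since $G_{\Q_q}$ acts on $\cY/\fm$ by scalars, we have $\dim\cY/\fm\le d$. Hence $2d\le1+d$.
\end{proof}

Let $N_0^+$ be the $N^+$-part of the conductor of $\bar T$. By \cite[Corollary~3.1.7]{Gee}, there is a weight two newform $f_0$ of level $N_0^+N^-$ whose representation $T_0$ lifts $\bar T$, and which satisfies $a_\ell(f_0)=a_\ell$ for $\ell\mid N^-$. For $\ell\mid N^+$, the quotient $R_\ell=P_\ell(T_0,Z)/P_\ell(T,Z)$ is a polynomial modulo $\varpi$, of degree $\mathrm{ord}_\ell(N^+/N_0^+)$. The module $\cM/\varpi$ depends only on $\pi$, so it is the same for $T$ and $T_0$.

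\begin{prop}\label{prop:compare}
There are primes $w_\ell\mid\ell$ of $K$ such that, modulo $\varpi$ and up to a unit,
\[
\kappa_1^T=\prod_{\ell\mid N^+}R_\ell\big(\ell^{-1}\Psi(\Fr_{w_\ell})\big)\cdot\kappa_1^{T_0}.
\]
In particular, $\kappa_1^T$ is injective on $\cM/\varpi$.
\end{prop}
\begin{proof}
Let $V_\ell$ be the degeneracy operator corresponding to $f(z)\mapsto f(\ell z)$. Then $v'=\prod R_\ell(V_\ell)v_{f_0}\bmod\varpi$ is a map $\Ta J_{N^+,N^-}\to\bar T$. It has the same Hecke eigenvalues as the spherical generator of $\Pi/\varpi$. By Lemma~\ref{lem:multone}, it is a scalar multiple of that generator.

The operator $\ell V_\ell$ is induced by a degeneracy map that acts on CM points as Frobenius at a prime above $\ell$. So the Heegner classes of $v'$ are given by the right-hand side above. They are non-zero by Theorem~\ref{thm:mu}, since each $\Psi(\Fr_{w_\ell})$ has infinite order. Hence the scalar is non-zero.
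\end{proof}

Let $K'$ be as in Lemma~\ref{lem:image}, and put $\mathbb V^\pm=\bar T\otimes\FF((X))(\Psi^{\pm1})$.

\begin{lem}\label{lem:cheb}
Let finitely many subspaces of dimension at most two in $H^1(K,\mathbb V^\pm)$ be given, together with one of the following:
\begin{enumerate}
\item[(a)] two lines, each in a group $H^1(\Q,\bar T\otimes\psi)$ with $\psi$ a character of $\Gal(KK'/\Q)$;
\item[(b)] a line in $H^1(K,\bar T)$, and a plane in $H^1(K,\bar T)$ that does not lie in an eigenspace of $\tau$.
\end{enumerate}
For every $m$, there are infinitely many primes $\ell\in\cN^{(m)}$, inert in $K'$, such that $\loc_\ell$ is injective on each of these subspaces.
\end{lem}
\begin{proof}
Put $L=K_\infty K'(T)$. The scalar of Lemma~\ref{lem:image} shows that restriction to $G_L$ is injective on all these groups. By Chebotarev's theorem, it suffices to find $\sigma\in G_L$ such that the conditions hold with $\tau\sigma$ in place of $\Fr_\ell$.

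By irreducibility, the values on $G_L$ of independent classes jointly span the corresponding sum of twists of $\bar T$. So each line in (a) or (b) asks for the non-vanishing of a non-zero linear form in these values. For a plane with basis $c,c'$, the determinant of the localization is a non-zero multiple of $c^+(\sigma)c'^-(\sigma)-c'^+(\sigma)c^-(\sigma)$. Here the signs denote eigencomponents, evaluated in $\bar T^\pm$. By hypothesis, this quadratic form is non-zero. The product of the forms has degree at most $3<p$. So it is non-zero on a coset of some open subgroup $U\subset G_L$, which we may take normal in $G_\Q$.

Now let $c,c'$ be independent classes in $H^1(K,\mathbb V^\pm)$. They remain independent on $U$, because $\mathbb V^\pm$ has no non-zero finite $G_K$-stable subgroup. The modules $\mathbb V^+$ and $\mathbb V^-$ are absolutely irreducible and not isomorphic, and $\tau$ interchanges them. So the values $(c,c')((\tau\sigma)^2)$, for $\sigma\in U$, span $(\mathbb V^\pm)^2$. Their determinant is therefore not identically zero on any coset of $U$. A line is treated in the same way. Shrink the coset and pass to the next subspace.
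\end{proof}

Fix $c_0$ such that $\varpi^{c_0}$ kills the $\varpi$-power torsion of $H^2(K_w,\TT)$ for all $w\mid N$. Let $R=\Lambda/\varpi^m$ and $n\in\cN^{(m+c_0)}$, where $m=\infty$ is allowed if $n=1$. Let $C(n)$ be the Selmer complex \cite{Nek1} of $\TT\otimes R$ with the following local conditions.
\begin{itemize}
\item At $p$ there is no condition.
\item At $w\mid N$ we take $H^1(K_w,\TT)[-1]\otimes^{\mathbf L}R$.
\item At $\ell\mid n$ we take all of $H^0$ and the transverse part of $H^1$.
\end{itemize}
The modules $H^1(K_w,\TT)$ for $w\mid N$ are torsion. By irreducibility and the Euler characteristic formula, $C(n)$ is represented by a map $d:R^{a+2}\to R^a$ in degrees $1$ and $2$. After any base change, its $H^2$ is dual to the Selmer group with the orthogonal local conditions. Over $\Lambda$, the cohomology groups of $C(1)$ are $\bH$ and $\cX$.

The classes $\kappa_n(s)$ lift modulo $\varpi^{m+c_0}$. By the choice of $c_0$, they lift locally to $H^1(K_w,\TT)$ for $w\mid N$. So they lie in $\ker d$. Let $\wedge\kappa_n\in\bigwedge^2R^{a+2}$ be the image of a basis of $\bigwedge^2\cM$. Let $z_n\in\bigwedge^2R^{a+2}$ be the element whose coordinates are the signed maximal minors of $d$.

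For a character $\alpha$, let $\Sel^{\mathrm{rel}}(n)\supset\Sel^{\mathrm{str}}(n)$ be the Selmer groups of $\bar T$ over $K$ that are respectively relaxed and strict at $p$. At $\ell\mid n$ we use the transverse condition, and at $w\mid N$ the image of $H^1_f(K_w,T_\alpha)$. These two structures are dual to each other once the Tate pairings are twisted by $\tau$.

\begin{thm}\label{thm:bound}
Part \textup{(A)} of Theorem~\ref{thmA} holds, and $\Char(\bH/\kappa_1(\cM))=\delta\cdot\Char(\cX)$ for some $\delta\in\Lambda$. For each $\alpha$ there is a constant $C_\alpha$ with the following property. For every $m$, there is $n\in\cN^{(m+c_0)}$ such that:
\begin{enumerate}
\item[(i)] $\wedge\kappa_n=\delta z_n$ up to a unit of $R$;
\item[(ii)] $\Sel^{\mathrm{str}}(n)=0$;
\item[(iii)] the coordinates of $z_n$ at $\alpha$ generate an ideal containing $\varpi^{C_\alpha}$.
\end{enumerate}
\end{thm}
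\begin{proof}
\emph{Step 1.} Suppose that $\wedge\kappa_n\not\equiv0\bmod\varpi$. We claim that $H^2(C(n))\otimes\FF((X))=0$. Otherwise the dual Selmer group contains a class $b\ne0$ in $H^1(K,\mathbb V^-)$. Choose $\ell$ such that $\loc_\ell$ is injective on the span of $b$ and on the span of $\kappa_n(\cM)$. By \eqref{eq:fs}, some $\kappa_{n\ell}(s)$ pairs non-trivially with $b$ at $\ell$ and trivially elsewhere. This contradicts global reciprocity.

So $d$ is surjective over the localization $R_{(\varpi)}$, and $z_n$ is a basis of $\bigwedge^2\ker d$ there. Thus $\wedge\kappa_n=\delta_nz_n$ with $\delta_n\in R_{(\varpi)}^\times$.

By Proposition~\ref{prop:compare}, this applies to $n=1$ over $\Lambda$. Put $\delta=\delta_1$. The module $\bH=\ker d$ is reflexive, hence free, and part (A) follows. The content of $z_1$ is $\Char(\cX)$. So $\delta$ is the quotient of the two characteristic ideals.

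\emph{Step 2.} Suppose in addition that $\det(\loc_\ell\circ\kappa_n)\not\equiv0\bmod\varpi$. Then $\wedge\kappa_{n\ell}\not\equiv0$ by \eqref{eq:fs}. Let $C'$ be the complex whose condition on $H^1$ at $\ell$ is strict. It is represented by the square matrix $(d,\loc_\ell)$, whether one starts from $C(n)$ or from $C(n\ell)$. By Laplace expansion, $(\wedge^2\loc_\ell)(z_n)$ and $(\wedge^2\loc_\ell)(z_{n\ell})$ both generate the Fitting ideal of $H^2(C')$. Together with \eqref{eq:fs}, this gives $\delta_{n\ell}\in\delta_nR^\times$.

\emph{Step 3.} The image of $\Sel^{\mathrm{rel}}(n)$ in $H^1(K_p,\bar T)$ is an isotropic plane. The two eigenspaces of $\tau$ are non-degenerate planes, so this image is neither of them. By Lemma~\ref{lem:cheb}(b), we can choose $\ell$ as in Step~2 with two more properties. First, $\Sel^{\mathrm{rel}}(n)$ surjects onto $H^1_{\mathrm{ur}}(K_\ell,\bar T)$. Second, $\loc_\ell$ is non-zero on $\Sel^{\mathrm{str}}(n)$, unless that group vanishes. By reciprocity, $\Sel^{\mathrm{str}}(n\ell)$ is then the kernel of $\loc_\ell$ on $\Sel^{\mathrm{str}}(n)$. Starting from $n=1$, we reach (i) and (ii).

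Consider the dual Selmer group modulo $\varpi^m$ defined by the conditions $H^1_f(K_w,T_\alpha)$. Its $\varpi$-torsion vanishes by (ii), so it is zero. Hence the length of $H^2(C(n))_\alpha$ is at most
\[
C_\alpha=\sum_{w\mid N}\mathrm{length}\big(H^1_f(K_w,T_\alpha)/\mathrm{im}\,H^1(K_w,\TT)\big).
\]
This is finite: the image is the unramified subgroup if $w\mid N^+$, and the whole group if $w\mid N^-$. This proves (iii).

\emph{Step 4.} Write $\delta=a/b$ with $a,b\in\Lambda$ coprime and $\varpi\nmid b$. If $b$ is not a unit, it vanishes at some $\alpha$ after enlarging $\cO$. Then (i) and (iii) give $\varpi^{C_\alpha}\alpha(a)\equiv0\bmod\varpi^m$ for all $m$. So $\alpha(a)=0$, which is a contradiction.
\end{proof}

For $\ell\mid N^-$, the module $T$ has a unique $G_{\Q_\ell}$-stable line $T'$, and $H^1(K_\ell,T')$ surjects onto $H^1(K_\ell,T)$. By Kummer theory, the image of $H^1(K_\ell,T)$ in $H^1(K_\ell,\bar T)$ is that of $H^1(K_\ell,\bar T')$. By \eqref{ns}, the line $\bar T'$ is determined by $\bar T$ and $a_\ell$. So this residual local condition does not depend on the lift.

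\begin{cor}\label{cor:transfer}
The element $\delta$ is a unit for $T$ if it is a unit for $T_0$.
\end{cor}
\begin{proof}
Remove the local conditions at the primes dividing $N^+$ from the complexes for $T$ and $T_0$. By the preceding paragraph, the two resulting complexes agree modulo $\varpi$. This removal multiplies $z_1$ by
\[
\prod_{w\mid N^+}\Char H^2(K_w,\TT)=\prod_{w\mid\ell\mid N^+}P_\ell\big(T,\ell^{-1}\Psi(\Fr_w)\big),
\]
and similarly for $T_0$. Hence $z_1^T=\prod_{w\mid\ell\mid N^+}R_\ell(\ell^{-1}\Psi(\Fr_w))\,z_1^{T_0}$ modulo $\varpi$, up to a unit. The two primes above $\ell$ give factors of the same $X$-adic order. By Proposition~\ref{prop:compare}, the order of $\delta\bmod\varpi$ is therefore the same for $T$ and $T_0$.
\end{proof}

\section{Kolyvagin's conjecture}\label{sec:kol}

In this section we show that the Kolyvagin system of $f_0$ is non-zero modulo $\varpi$, and we deduce Theorem~\ref{thmA}.

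\subsection{Facts about Kolyvagin systems modulo $\varpi$}
Let $\cF$ be a self-dual, $\tau$-stable Selmer structure on $\bar T$ over $K$. Let $c_n\in H^1_{\cF(n)}(K,\bar T)$ satisfy \eqref{eq:fs}, where $n\in\cN^{(1)}$ avoids a finite set of primes. Relation \eqref{eq:fs} interchanges the eigenspaces of $\tau$. The following arguments are due to Kolyvagin and Zhang \cite[\S8]{Zha}.

\begin{lem}\label{lem:KS}
Suppose that the $c_n$ are not all zero.
\begin{enumerate}
\item[(a)] For a prime $t$ dividing no $n$, the classes $\loc_tc_n^\pm$ span $H^1_\cF(K_t,\bar T)^\pm$.
\item[(b)] If both eigenspaces of $H^1_{\cF(n)}(K,\bar T)$ have dimension at most one, then $c_n\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $c_n^{\mp}\ne0$. Let $t$ be any prime, and let $Z$ be a proper subspace of $H^1_{\cF(n)}(K_t,\bar T)^\pm$. Shrink the local condition at $t$ to $Z$. By the Greenberg--Wiles formula, the dual Selmer group then contains a class $b\ne0$ of sign $\pm$. Choose $\ell$ with $\loc_\ell b\ne0$ and $\loc_\ell c_n^\mp\ne0$. Reciprocity for $b$ and $c_{n\ell}^\pm$ gives
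\begin{equation}\label{eq:escape}
\loc_tc_{n\ell}^\pm\notin Z.
\end{equation}
Both signs occur among the $c_n$, by \eqref{eq:fs} and Lemma~\ref{lem:cheb}. This proves (a).

For a fixed prime $\ell$, consider the families $(c_n)_{\ell\nmid n}$ and $(c_{n\ell})_{\ell\nmid n}$. By (a) and \eqref{eq:fs}, if one is non-zero then so is the other. Replacing $\cF$ by $\cF(n)$, we may thus assume that $n=1$ in (b).

Suppose that $c_1=0$. Choose $c_n^\mp\ne0$ with $\nu(n)$ minimal, and a prime $t\mid n$. If $\nu(n')=\nu(n)$, then $c_{n'}$ is locally trivial at the primes dividing $n'$, so it lies in $H^1_\cF(K,\bar T)$. Apply \eqref{eq:escape} with $Z=0$. This gives $\loc_tc^\mp_{n\ell/t}\ne0$, whereas $\loc_tc_n^\mp=0$. These two classes are independent, a contradiction.
\end{proof}

\subsection{Level raising}
By Dirichlet's theorem, choose a field $K'$ of prime discriminant $-r$, with $r\nmid6NpD_K$, and with the following splitting behaviour. The primes dividing $N^-$ are inert in $K'$. All other primes dividing $2NpD_K$ split in $K'$.

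A \emph{raising} of $f_0$ is a weight two newform $g$ of level $N_0^+N^-Q$ that lifts $\bar T$ and satisfies $a_\ell(g)\equiv a_\ell(f_0)$ for $\ell\mid N_0^+N^-$. Here $Q\in\cN^{(1)}$ is a product of primes inert in $K'$. If $\nu(Q)$ is even, $g$ has a parametrization $v_g$. If $\nu(Q)$ is odd, it has a primitive eigenfunction $\phi_g$ on $\cS_{N_0^+,N^-Q}$. By Lemma~\ref{lem:multone}, their reductions are determined up to scalars by their eigenvalues. For a prime $q\in\cN^{(1)}$, let $\bar T^\pm$ be the eigenlines of $\Fr_q$.

The next proposition gives the reciprocity laws of \cite{BD} for primes $q\equiv-1\bmod p$, which are also allowed in \cite{Swe}.

\begin{prop}\label{prop:recip}
Let $g$ be a raising, $q\in\cN^{(1)}$ a further prime inert in $K'$, and $\epsilon=\pm1$. There is a raising $g'$ of level $N_0^+N^-Qq$, with $a_q(g')=\epsilon$ and with the signs of $g$ at the primes dividing $Q$. Up to a fixed non-zero scalar, it satisfies the following for all CM points $P$ by $K$ or $K'$ of conductor prime to $NQq$.
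\begin{enumerate}
\item[(a)] If $\nu(Q)$ is even, the $\bar T^\epsilon$-component of $v_g(P)(\Fr_q^2)$ equals $\phi_{g'}(\bar P)\bmod\varpi$.
\item[(b)] If $\nu(Q)$ is odd, the singular part of $v_{g'}(P)$ at $q$ equals $\phi_g(\bar P)\bmod\varpi$.
\end{enumerate}
Here $\bar P$ is the Gross point obtained by reducing $P$ at $q$.
\end{prop}
\begin{proof}
(a) The supersingular points modulo $q$ are defined over $\FF_{q^2}$ and form the set $\cS_{N_0^+,N^-Qq}$. Frobenius acts on them as $U_q$. With $J=J_{N_0^+,N^-Q}$, the composite
\[
\cO[\cS_{N_0^+,N^-Qq}]\to J(\FF_{q^2})\otimes\cO=\Ta J/(\Fr_q^2-1)\to\bar T\to\bar T^\epsilon
\]
is an eigenfunction with $U_q=\epsilon$. The first map has Eisenstein cokernel, by Ihara's theorem and \cite[Theorem~2]{DT}; see \cite[\S9]{BD}. So the composite is non-zero. By the Deligne--Serre lemma and Lemma~\ref{lem:multone}, it is the reduction of some $\phi_{g'}$.

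(b) Let $J=J_{N_0^+,N^-Qq}$, with character group $\cY$ at $q$. The vertices of the dual graph form two copies of $\cS_{N_0^+,N^-Q}$, which $U_q$ interchanges. The component group is the quotient of the degree zero divisors on the vertices by the Laplacian. Since $q+1\equiv a_q\equiv0$, the function $(\phi_g,\epsilon\phi_g)$ defines a non-zero eigenfunctional $\phi$ modulo $\varpi$ on the component group, and hence on $\cY^\vee$.

Let $\fm$ be its maximal ideal, and let $g'$ lift $\fm$. In the sequence $0\to\cY^\vee(1)_\fm\to\Ta J_\fm\to\cY_\fm\to0$, Frobenius acts on the two ends by $q\epsilon$ and $\epsilon$. These are distinct modulo $\varpi$. By Lemma~\ref{lem:multone}, $v_{g'}\bmod\varpi$ therefore restricts to a non-zero multiple of $\phi$ on $\cY^\vee(1)$. By $q$-adic uniformization, the singular part of a Kummer class is the value of $\phi$ on the component of the point. Finally, CM points specialize to Gross points in one fixed copy of the Shimura set \cite[\S\S5,\,8]{BD}.
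\end{proof}

For a character $\psi$ of $\Gal(KK'/\Q)$, let $\Sel_g(\psi)\subset H^1(\Q,\bar T\otimes\psi)$ be defined by the images of the Bloch--Kato conditions for $g\otimes\psi$. At $\ell\mid N_0^+$ this condition is the unramified one, because $g$ has minimal conductor there. At $\ell\mid N^-Q$ it was described before Corollary~\ref{cor:transfer}. So, away from $p$, passing from $g$ to $g'$ can only change the condition at $q$. It does so exactly when $\psi(-1)=\epsilon$, and then the unramified line is replaced by a ramified one.

When $\nu(Q)$ is even, the classes $\kappa_n^\Heeg(g)\bmod\varpi$ satisfy the corresponding conditions over $K$, and are transverse at $n$. Indeed, they are unramified at $N_0^+$ by minimality. The primes dividing $N^-Q$ split completely in $K[n]$, and $K[n]/K$ is unramified at $p$. So Lemma~\ref{lem:KS} applies to them.

\subsection{The auxiliary field}
We use the following consequence of Eisenstein congruences on $\mathrm{GU}(3,1)$. For weight two and square-free level, see also \cite{CLW}.

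\begin{thm}[{\cite[Theorem~4.41]{FW}}]\label{thm:FW}
Let $K'$ be an imaginary quadratic field in which $p$ splits. Let $h$ be a newform of even weight on $\Gamma_0(M)$, with $p\nmid M$, whose residual representation is absolutely irreducible over $\Q_p$. Suppose that some prime dividing $M$ is non-split in $K'$, that every such prime divides $M$ exactly once, and that $2$ is split or divides $M$.

Let $\cX^{\mathrm{Gr}}$ be the dual Selmer group of the self-dual twist of $h$ over the $\Z_p^2$-extension of $K'$, relaxed at one prime above $p$ and strict at the other. Let $\sL^{\mathrm{Gr}}$ be the corresponding two-variable $p$-adic $L$-function. Then $\Char(\cX^{\mathrm{Gr}})\subset(\sL^{\mathrm{Gr}})$, up to height one primes coming from the cyclotomic Iwasawa algebra.
\end{thm}

\begin{prop}\label{prop:anchor}
Let $g$ be a raising with $\nu(Q)$ even and positive, and let $\psi\in\{1,\chi_K\}$. Suppose that $\Sel_g(\psi)\oplus\Sel_g(\psi\chi_{K'})$ is a line with non-zero localization at $p$. Then it is spanned by the class of the Heegner point $y_\psi$ attached to $g$ and the ring class character $\psi$ of $K'$.
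\end{prop}
\begin{proof}
Let $\psi_0$ be the prime-to-$p$ part of $\psi$. If $\psi=\psi_0$, put $h=g$. Otherwise, let $h$ be a newform of weight $p+1$ on the same Shimura curve that lifts the eigenvalues of $\mathrm{Ha}\cdot g$. The eigenforms of weight $p+1$ on the supersingular locus have Galois representations that are reducible at $p$ \cite{Ser}. So the primitive reduction of $h$ is divisible by $\mathrm{Ha}$. By Lemma~\ref{lem:multone} and \cite{Ray}, we may normalize it to be $\mathrm{Ha}\cdot g$. In either case, the self-dual twist of $h\otimes\psi_0$ lifts $\bar T\otimes\psi$. It has the same residual local conditions away from $p$ as $g\otimes\psi$, and Theorem~\ref{thm:FW} applies to it.

The given line has non-zero localization at both primes above $p$. By reciprocity, every residual class that is relaxed at one of them and strict at the other lies in this line, and so vanishes. By Nakayama's lemma, the relaxed-strict Selmer group of $h\otimes\psi_0$ over the anticyclotomic tower of $K'$ is zero. Here we impose trivial conditions away from $p$, and use minimality at $N_0^+$.

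The only local terms in the descent from the $\Z_p^2$-extension come from the primes dividing $N^-Q$, and they are killed by a power of $p$. So the Fitting ideal of $\cX^{\mathrm{Gr}}$, and hence its characteristic ideal, contains an element whose anticyclotomic restriction is a power of $p$.

Let $\sL$ be the $p$-adic $L$-function of \cite{BDP,Bro}. It is the integral measure obtained from the Serre--Tate expansions of $\theta^{-\mathrm{wt}(h)/2}h^{[p]}$ at CM points, weighted by $\psi_0$. Here $h^{[p]}$ is the $p$-depletion and $\theta$ is the Atkin--Serre operator. By the interpolation formulas, $\sL^2$ is the anticyclotomic restriction of $\sL^{\mathrm{Gr}}$, up to a unit and a non-zero constant (compare \cite{CH,CW}).

Modulo $\varpi$, the operator $\theta^{(p-1)/2}$ twists measures by the quadratic character. So $\sL$ is congruent, up to a unit, to the measure $\sL_\psi$ formed from $\theta^{-1}g^{[p]}$ and weighted by $\psi$. Since $g^{[p]}\equiv g$, the Amice transform of $\sL_\psi$ on the inertia subgroup has differential $\Omega_\psi$ modulo $\varpi$, up to a unit. Proposition~\ref{prop:Omega}, applied to $g$ and $K'$, shows that $\sL\not\equiv0\bmod\varpi$.

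In particular, $\sL^{\mathrm{Gr}}$ is not divisible by the cyclotomic variable. The other cyclotomic primes restrict to non-zero constants. So Theorem~\ref{thm:FW} shows that $\sL$ divides a power of $p$. Hence $\sL$ and $\sL_\psi$ are units.

By the $p$-adic Waldspurger formula \cite{BDP,Bro,CH,LZZ}, $\sL_\psi(1)$ is a unit multiple of $p^{-1}\log y_\psi$ if $\psi=\psi_0$, and of $p^{-1/2}\log y_\psi$ otherwise. These normalized logarithms are integral on all local points. So $y_\psi$ is not divisible by $\varpi$, even locally at $p$.
\end{proof}

\subsection{Kolyvagin's conjecture via the biquadratic identity}

\begin{thm}\label{thm:modp}
There is $n\in\cN^{(1)}$ such that $\kappa_n^\Heeg(f_0)\ne0$ in $H^1(K,\bar T)$.
\end{thm}
\begin{proof}
Let $\Sel_g^{\mathrm{str}}(\psi)\subset\Sel_g^{\mathrm{rel}}(\psi)$ be the variants of $\Sel_g(\psi)$ that are strict and relaxed at $p$. Their dimensions differ by one. Fix a sign $\epsilon$. For each of the two characters with $\psi(-1)=\epsilon$, pick a non-zero class in $\Sel_g^{\mathrm{rel}}(\psi)$, taking it strict if possible. By Lemma~\ref{lem:cheb}(a), there is a prime $q$ at which both classes are non-zero. Raise the level at $q$ with sign $\epsilon$. By reciprocity, $\Sel_{g'}^{\mathrm{str}}(\psi)$ is the kernel of $\loc_q$ on $\Sel_g^{\mathrm{str}}(\psi)$ for these two characters. The other two groups do not change.

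Alternating the signs, we reach a raising $g$ with $\nu(Q)$ even and positive, for which all four strict groups vanish. Each $\Sel_g(\psi)$ then injects into a line at $p$. By the Cassels--Tate pairing and the parity theorem \cite[Theorem~B]{Nek2}, its dimension has the parity of the order of $L(g\otimes\psi,s)$ at $s=1$. Both $\chi_K$ and $\chi_{K'}$ take the value $-1$ at $-N_0^+N^-Q$. So there is a sign $\epsilon$ such that $\Sel_g(\psi)$ is a line if $\psi(-1)=\epsilon$, and is zero otherwise.

By Proposition~\ref{prop:anchor}, these two lines are spanned by $y_1$ and $y_{\chi_K}$. Raise the level once more, with sign $\epsilon$, at a prime where both classes are non-zero. For $L\in\{K,K'\}$, let $\mathrm{Per}(L,\psi)\in\cO$ be the $\psi$-weighted sum of $\phi_{g'}$ over the Gross points of $L$ whose conductor is that of $\psi$. By Proposition~\ref{prop:recip}(a), $\mathrm{Per}(K',1)$ and $\mathrm{Per}(K',\chi_K)$ are units.

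Scale $\phi_{g'}$ to take totally real algebraic values. For $\psi$ of conductor $c$, the explicit Waldspurger formula \cite[Theorem~1.2]{CST} reads
\[
L(g'\otimes\psi/L,1)=\frac{8\pi^2(g',g')}{u^2c\sqrt{|D_L|}}\cdot\frac{\mathrm{Per}(L,\psi)^2}{\langle\phi_{g'},\phi_{g'}\rangle},\qquad u\in\{1,2,3\}.
\]
Substitute this into \eqref{eq:four}. On each side, the product of the two factors $c\sqrt{|D_L|}$ is $r|D_K|$. So $\mathrm{Per}(K,1)\,\mathrm{Per}(K,\chi_{K'})$ is a unit. Both factors are integral, and hence $\mathrm{Per}(K,1)$ is a unit.

We now descend along the chain of raisings, working over $K$ and modulo $\varpi$. When $\nu(Q)$ is odd, let $\lambda_n(g)\in\FF$ be the Kolyvagin derivative of the values of $\phi_g$ at the Gross points of conductor $n$. Up to sign, it does not depend on the choice of these points. We have shown that $\lambda_1\ne0$ for the last form in the chain.

Consider one step $g\mapsto g'$. If $\nu(Q)$ is even and $\lambda_n(g')\ne0$, then $\kappa_n^\Heeg(g)\ne0$ by Proposition~\ref{prop:recip}(a). If $\nu(Q)$ is odd and the system of $g'$ is non-zero, then Lemma~\ref{lem:KS}(a) gives a class $\kappa_n^\Heeg(g')$ that is ramified at $q$. So $\lambda_n(g)\ne0$ by Proposition~\ref{prop:recip}(b). By induction, the system of $f_0$ is non-zero.
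\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (A) is contained in Theorem~\ref{thm:bound}. Apply that theorem to $T_0$, with $\alpha=1$ and $m=1$. Since $\Sel^{\mathrm{str}}(n)=0$, each eigenspace of the self-dual Selmer group at $n$ has dimension at most one. By Theorem~\ref{thm:modp} and Lemma~\ref{lem:KS}(b), we have $\kappa_n^\Heeg\ne0$.

If necessary, add one more prime to $n$ as in Step~3 of the proof of Theorem~\ref{thm:bound}. By \eqref{eq:fs}, we may then assume that the minus component of $\kappa_n^\Heeg$ is non-zero. Its localization at $p$ is non-zero, because $\Sel^{\mathrm{str}}(n)=0$. By Proposition~\ref{prop:trivial}, $\wedge\kappa_n$ is non-zero modulo $(\varpi,X)$. As it is divisible by $\delta$, this element is a unit for $T_0$. By Corollary~\ref{cor:transfer} it is a unit for $T$, which proves (C).

For (B), write $s=\varpi^is'$ with $s'$ part of a basis of $\cM_\alpha$. Take $n$ as in Theorem~\ref{thm:bound}. Since $\delta$ is a unit, (i) and (iii) show that $\kappa_n(s')$ generates a module of length at least $m-C_\alpha$ in $H^1(C(n)_\alpha)$. The kernel of the map from this group to $H^1(K,T_\alpha/\varpi^m)$ is a subquotient of the $\varpi$-power torsion of $\bigoplus_{w\mid N}H^2(K_w,\TT)$. It is therefore killed by $\varpi^{c_0}$. So $\kappa_n(s)\ne0$ as soon as $m>C_\alpha+c_0+i$.
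\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wt2}]
Part (i) follows from Lemma~\ref{lem:image} and Theorem~\ref{thm:mu}. Modulo $\varpi$, the elements $s^\flat$ and $s^\natural$ can be taken to be the same for $f$ and $f_0$. They are independent modulo $(\varpi,X)$ by the proof above, so they form a basis of $\cM$. Part (iii) now follows from \eqref{eq:natural} and Theorem~\ref{thmA}(C).

For (ii), we apply Theorem~\ref{thmA}(B). If $\alpha(Y)=0$, we use $s^\Heeg$, which is a unit multiple of $s^\flat$. Otherwise $\alpha(\Phi_j)=0$ for some $j\ge1$, and we use $s_j$. This is non-zero in $\cM_\alpha$, because $s^\sharp$ and $s^\flat$ are independent there and $\det(h_{j-1},h_j)=\Phi_1\cdots\Phi_{j-1}$ does not vanish at $\alpha$.
\end{proof}

\end{document}
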